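# THE MAXIMAL NUMBER OF REAL SOLUTIONS OF THE HARTREE–FOCK EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many real solutions the Hartree–Fock equations can have when there are $N$ occupied and $K$ unoccupied orbitals, up to a constant factor in the exponent. Theorem 1 gives explicit lower bounds, obtained by degenerating the energy to a sum of biquadratic polynomials in disjoint sets of variables. Theorem 2 concludes that the maximal number of solutions and the maximal number of local minima are both $\exp(\Theta(NK))$, in the closed shell theory and, when $N,K\ge2$, in the spin orbital theory. Theorem 3 finds the constant for large basis sets: when $K/N\to\infty$, the maximal number of closed shell solutions is $3^{(1+o(1))NK}$, and there can be $(1+\sqrt2)^{(1-o(1))NK}$ local minima. Theorem 4 shows that the closed shell maxima are attained by Coulomb integrals.

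## 1. Introduction

In a finite basis the Hartree–Fock equations [Roo51] are a system of polynomial equations, and it has long been asked how many solutions they can have. Suppose there are $M$ basis functions and $N\le M/2$ occupied orbitals. Stanton [Sta68] treated a single electron pair, which is the case $N=1$ of the closed shell theory, and arrived at the number $(3^M-1)/2$. Burton, Gross, and Thom [BGT18] show that this is the number of complex solutions in that case. It is also the number of eigenvectors of a general quartic form [CS13]. Fukutome [Fuk71] studied the unrestricted equations for general $N$, leaving a lower estimate exponential in $N$ and an upper estimate exponential in $NM$. Solutions and local minima of particular small systems have been enumerated numerically [KJ98, BW21].

Placing independent one pair systems side by side yields $\exp(\Theta(M))$ real solutions. I know of no earlier construction that gives a higher order of growth.

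This paper shows that the correct exponent has order $NM$, even if one counts only local minima. Theorem 1 contains the lower bounds. Theorem 2 combines them with Bézout's theorem to give the order of the exponent, uniformly in $N$ and $M$. Theorem 3 shows that Stanton's base $3$ is correct whenever $N=o(M)$. Theorem 4 shows that, in the closed shell theory, nothing is lost by requiring the coefficients to be the integrals of a Coulomb Hamiltonian, provided that the basis and the external potential may be chosen. We do not determine the constant in the exponent for local minima, nor for solutions when $N$ is proportional to $M$.

The proof has two parts. The first is a rescaling under which the energy separates into many independent functions, each quadratic in each of two groups of variables. It uses quadratic weights to make one term of a sum dominant, a device familiar from Draisma's treatment of secant varieties [Dra08]. The second is the construction of such a biquadratic function with nearly as many real critical points as Bézout's theorem allows. Its starting point is the observation of McKelvey and McLennan [MM97, McL99] that a multihomogeneous system whose equations are products of generic real linear forms has only real roots. We use fewer equations than unknowns, and smooth the crossings of the resulting union of linear spaces. The signs of the smoothing are arranged so that every crossing contributes three real critical points.

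Section 2 gives the definitions and Section 3 proves the upper bound. Theorem 1 is stated in Section 4, and Section 5 derives Theorems 2 and 3 from it. Section 6 concerns Coulomb integrals. The proof of Theorem 1 occupies Sections 7–9.

## 2. Hartree–Fock Energies

Fix integers $N,K\ge1$, and set $M:=N+K$ and $D:=NK$. A real Slater determinant is described by its density matrix, which is a point of the $D$-dimensional Grassmannian
$$\mathrm{Gr}:=\{P\in\mathbb R^{M\times M}:P=P^T=P^2,\ \operatorname{tr}P=N\}.$$
Let $\mathcal T$ be the space of real arrays $(g_{pqst})_{1\le p,q,s,t\le M}$ with $g_{pqst}=g_{qpst}=g_{stpq}$. Given a real symmetric matrix $h$ and $g\in\mathcal T$, the *closed shell energy* is
$$E(P)=2\sum_{p,q} h_{pq}P_{pq}+\sum_{p,q,s,t} g_{pqst}\,(2P_{pq}P_{st}-P_{ps}P_{qt}).\tag{1}$$
A *spin orbital energy* is the expectation of a general real Hamiltonian with one body and two body terms:
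$$E(P)=\sum_{p,q} h_{pq}P_{pq}+\sum_{p<q,\ s<t}v_{pq,st}\,(P_{ps}P_{qt}-P_{pt}P_{qs}),\qquad v_{pq,st}=v_{st,pq}.\tag{2}$$
In (1), $N$ counts electron pairs, and in (2) it counts electrons. In either case the real solutions of the Hartree–Fock equations are the critical points of $E$ on $\mathrm{Gr}$.

Since $\operatorname{tr}P=N$, the spin orbital energies are exactly the linear combinations of $1$, the entries of $P$, and the $2\times2$ minors of $P$. The closed shell energies have an equally simple description.

**Lemma 2.1:** *The closed shell energies are the restrictions to $\mathrm{Gr}$ of the polynomials of degree at most two in the entries of $P$.*

**Proof:** Every quadratic form on symmetric matrices is $\sum g_{pqst}P_{pq}P_{st}$ for a unique $g\in\mathcal T$. Define $T:\mathcal T\to\mathcal T$ by $(Tg)_{pqst}=\frac12(g_{psqt}+g_{ptqs})$. The quadratic part of (1) is the form associated with $(2I-T)g$. Direct substitution gives $2T^2=I+T$. Thus the only possible eigenvalues of $T$ are $1$ and $-\frac12$, and $2I-T$ is invertible. Linear terms and constants are supplied by $h$. ∎

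Let $S(N,K)$ and $L(N,K)$ be the suprema, over all closed shell energies, of the numbers of nondegenerate critical points and of nondegenerate local minima. Define $S^*(N,K)$ and $L^*(N,K)$ in the same way for spin orbital energies. By Lemma 2.1, $S^*\le S$ and $L^*\le L$.

The substitution $P\mapsto I-P$ preserves both classes of functions, so all four numbers are symmetric in $N$ and $K$. **From now on we assume that $N\le K$.**

Throughout, *convergence* of functions means uniform convergence on compact sets, together with first and second derivatives. We use the following standard consequence of the inverse function theorem repeatedly.

**Lemma 2.2:** *If $F_\nu$ converges to $F$, then each nondegenerate critical point of $F$ is a limit of nondegenerate critical points of $F_\nu$ with the same index.*

## 3. An Upper Bound

**Proposition 3.1:** $S(N,K)\le3^{NM}=3^{D+N^2}$.

**Proof:** Consider any finite set of nondegenerate critical points of a closed shell energy $E$. After a generic rotation of $\mathbb R^M$, we may assume that the upper left $N\times N$ block $P_0$ of each of them is nonsingular.

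Let $\mathcal V$ be the space of $M\times N$ matrices $C$ whose top $N\times N$ block $C_0$ is lower triangular. Its dimension is $NM-\binom N2$. The $\binom{N+1}2$ equations $C^TC=I$ define a submanifold $\Sigma\subset\mathcal V$ and have independent differentials there. Indeed, for lower triangular $A$ the variation $CA$ lies in $\mathcal V$, and to first order it changes $C^TC$ by $A+A^T$.

Over the set where $P_0$ is nonsingular, the map $\Sigma\to\mathrm{Gr}$ given by $C\mapsto CC^T$ has $2^N$ smooth local inverses. To obtain them, take $C_0$ to be the Cholesky factor of $P_0$ with any choice of signs for its columns, and multiply the first $N$ columns of $P$ on the right by $(C_0^T)^{-1}$.

Each of our critical points therefore gives $2^N$ nonsingular solutions of the Lagrange equations of the quartic $E(CC^T)$ on $\Sigma$. This square system has $NM-\binom N2$ equations of degree at most three and $\binom{N+1}2$ equations of degree two. By Bézout's theorem, the number of our points is at most
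$$2^{-N}\cdot3^{NM-\binom N2}\cdot2^{\binom{N+1}2}=3^{NM}(2/3)^{\binom N2}.\qquad∎$$

## 4. The Main Estimate

For integers $r\ge1$ and $0\le d\le r$ let
$$\mu(r,d):=\frac{(2r-d)!}{d!\,(r-d)!\,(r-d)!}.$$

**Theorem 1:**

*(a) $L(N,K)\ge2^{D/4}$. If $N\ge2$, then $L^*(N,K)\ge2^{D/36}$.*

*(b) Suppose that $r\ge1$, $0\le d\le r$, and $rN\le K$. Set $\mu:=\mu(r,d)$ and*
$$J:=\left\lfloor\frac{\lfloor K/r\rfloor-N}2\right\rfloor.$$
*Then*
$$L(N,K)\ge\mu^{NJ},\qquad S(N,K)\ge(3^d\mu)^{NJ},\qquad S^*(N,K)\ge(3^d\mu)^{(N-1)J}.$$

The proof is deferred to Sections 7–9.

## 5. The Rate of Growth

Since $N^2\le D$, Proposition 3.1 and part (a) give the order of the exponent in all cases.

**Theorem 2:** *For all $1\le N\le K$,*
$$2^{D/4}\le L(N,K)\le S(N,K)\le9^D.$$
*If $N\ge2$, then also*
$$2^{D/36}\le L^*(N,K)\le S^*(N,K)\le9^D.$$

The restriction $N\ge2$ is necessary, since for one electron (2) is a Rayleigh quotient.

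**Theorem 3:** *Let $\varepsilon:=N/K$. As $\varepsilon\to0$, uniformly in $N$,*
$$1-O\Big(\sqrt{\varepsilon\log(1/\varepsilon)}\Big)\le\frac{\log_3S(N,K)}{D}\le1+\varepsilon,$$
*and*
$$L(N,K)\ge(1+\sqrt2)^{(1-o(1))D}.$$
*If in addition $N\to\infty$, then $S^*(N,K)=3^{(1+o(1))D}$.*

**Proof:** The upper bounds are Proposition 3.1. In Theorem 1(b) we have $2J\ge K/r-N-2\ge K/r-3N$, so
$$NJ\ge\frac D{2r}(1-3r\varepsilon).\tag{3}$$

Take $r=2k$ and $d=k$. Then $\mu=(3k)!/k!^3$ is the largest of the $\binom{3k+2}2\le10k^2$ trinomial coefficients whose sum is $3^{3k}$. Hence $3^d\mu\ge3^{4k}/(10k^2)$. When $6k\varepsilon\le1$ it follows that
$$\frac{\log_3S(N,K)}D\ge(1-6k\varepsilon)\Big(1-\frac{\log_3(10k^2)}{4k}\Big).$$
Choosing $k=\big\lceil\sqrt{\varepsilon^{-1}\log(1/\varepsilon)}\,\big\rceil$ gives the first claim. The same bound, multiplied by $1-1/N$, holds for $S^*$.

For local minima let $z:=\sqrt2-1$, so that $2z+z^2=1$, and take $d=\lfloor(1-1/\sqrt2)r\rfloor$. As $r\to\infty$, the proportions of $r-d$, $r-d$, and $d$ in their sum $2r-d$ tend to $z$, $z$, and $z^2$. Stirling's formula gives
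$$\mu(r,d)=z^{-2(r-d)}(z^2)^{-d}e^{o(r)}=(1+\sqrt2)^{2r}e^{o(r)}.$$
Now apply Theorem 1(b) and (3) with $r=\lfloor\varepsilon^{-1/2}\rfloor$. ∎

## 6. Coulomb Integrals

In applications the coefficients of (1) are computed from real orthonormal functions $\chi_1,\dots,\chi_M$ on $\mathbb R^3$ and an external potential $V$:
$$h_{pq}=\int\Big(\tfrac12\nabla\chi_p\cdot\nabla\chi_q+V\chi_p\chi_q\Big),\qquad
g_{pqst}=\iint\frac{\chi_p(x)\chi_q(x)\chi_s(y)\chi_t(y)}{|x-y|}\,dx\,dy.\tag{4}$$

**Theorem 4:** *Each of the maxima $S(N,K)$ and $L(N,K)$ is attained by coefficients of the form (4), with $\chi_1,\dots,\chi_M$ and $V$ smooth and compactly supported.*

**Proof:** By Proposition 3.1 the suprema are finite, hence attained. By Lemma 2.2 it suffices to approximate an arbitrary closed shell energy, up to an additive constant, by energies of the form (4).

Fix a smooth radial function $\rho$, supported in the open unit ball, with $\int\rho^2=1$. Let
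$$\gamma:=\iint\frac{\rho(x)^2\rho(y)^2}{|x-y|}\,dx\,dy.$$
A *bump of radius $R$* is a translate of $R^{-3/2}\rho(\cdot/R)$. For $u\in\mathbb R^M$ write $\hat u:=uu^T$.

Suppose that $\rho_l$ are finitely many bumps in disjoint balls, and that $u_l\in\mathbb R^M$ satisfy $\sum_l\hat u_l=I$. Then the functions $\chi_p:=\sum_lu_{lp}\rho_l$ are orthonormal, and (4) becomes
$$h=\sum_l\hat u_l\int\big(\tfrac12|\nabla\rho_l|^2+V\rho_l^2\big),\qquad g=\sum_{l,l'}C_{ll'}\,\hat u_l\otimes\hat u_{l'}.\tag{5}$$
Here $C_{ll}$ is $\gamma$ divided by the radius of $\rho_l$. For $l\ne l'$, Newton's theorem shows that $C_{ll'}$ is the reciprocal of the distance between the centers. In particular, a pair of bumps of radius one at distance $1/t$ contributes
$$\gamma(\hat u\otimes\hat u+\hat v\otimes\hat v)+t(\hat u\otimes\hat v+\hat v\otimes\hat u),\qquad0<t<\tfrac12.\tag{6}$$

The finite sums of tensors (6) form a convex cone $\mathcal C\subset\mathcal T$ that is invariant under $O(M)$. Varying $t$ shows that $\mathcal C$ spans $\mathcal T$, so it has an interior point. Averaging this point over $O(M)$ gives an invariant interior point $g_0$, whose contribution to (1) is constant on $\mathrm{Gr}$. After adding a large multiple of $g_0$, we may therefore assume that the given $g$ is a finite sum of tensors (6).

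In each of these pairs, multiply the vectors by $\kappa>0$, and multiply the radii and the distance by $\kappa^4$. This leaves its contribution unchanged. For small $\kappa$ the matrix $I-\sum\hat u_l$ is positive definite. It can then be written as a finite sum of matrices $\hat w$ that span the symmetric matrices.

Attach each such $w$ to a new bump of radius $R$. Place these bumps and the pairs so that their supports are at mutual distances at least $R$. The resulting tensor in (5) is $g+O(1/R)$. Finally, $V$ may take arbitrary constant values on the supports of the bumps. Since the $\hat w$ span, $h$ can be prescribed exactly. ∎

## 7. Two Rescalings

We now begin the proof of Theorem 1. The indices $i,j$ refer to the first $N$ coordinates of $\mathbb R^M$, and $a,a',b,b'$ refer to the last $K$. For a $K\times N$ matrix $X$ write $G:=XX^T$.

Let $\mathcal F$ be the space of functions of $X$ that are polynomials of degree at most two in the entries of $X$ and $G$. Let $\mathcal F^*$ be spanned by the polynomials of degree at most two in $X$, together with all functions
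$$G_{aa'}X_{bj}-X_{aj}G_{ba'}\qquad\text{and}\qquad G_{aa'}G_{bb'}-G_{ab'}G_{ba'}.\tag{7}$$

**Lemma 7.1:** *A member of $\mathcal F$ has at most $S(N,K)$ nondegenerate critical points and at most $L(N,K)$ nondegenerate local minima. The same holds for $\mathcal F^*$, with $S^*$ and $L^*$.*

**Proof:** Let $P(X)$ be the orthogonal projection onto the column space of $\binom IX$. This is a chart of $\mathrm{Gr}$, and
$$\Delta:=P(\tau X)-P(0)=\begin{pmatrix}O(\tau^2)&\tau X^T+O(\tau^3)\\ \tau X+O(\tau^3)&\tau^2G+O(\tau^4)\end{pmatrix}.$$
The entries are analytic in $(\tau,X)$. Therefore $\tau^{-1}\Delta_{ai}$ converges to $X_{ai}$, and $\tau^{-2}\Delta_{ab}$ converges to $G_{ab}$, as $\tau\to0$. By Lemma 2.1, every member of $\mathcal F$ is a limit of functions $E_\tau(P(\tau X))$ with $E_\tau$ a closed shell energy.

The entries and the $2\times2$ minors of $P-P(0)$ are spin orbital energies. The rescaled minors
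$$\tau^{-2}(\Delta_{ai}\Delta_{jb}-\Delta_{ab}\Delta_{ji}),\quad
\tau^{-3}(\Delta_{aa'}\Delta_{bj}-\Delta_{aj}\Delta_{ba'}),\quad
\tau^{-4}(\Delta_{aa'}\Delta_{bb'}-\Delta_{ab'}\Delta_{ba'})$$
converge to $X_{ai}X_{bj}$ and to the two functions in (7), respectively. Thus every member of $\mathcal F^*$ is a limit of the same kind, with spin orbital energies. Lemma 2.2 completes the proof. ∎

Each entry of $G$ involves all the columns of $X$. The second rescaling removes this coupling.

Assign an integer *level* $c(a)$ to each row $a$, and assign distinct integer *centers* $m_1,\dots,m_N$ to the columns. For $\lambda>0$ introduce variables $Z$ by
$$X_{ai}=\lambda^{(c(a)-m_i)^2}Z_{ai}.$$
With $\bar c:=(c(a)+c(b))/2$ we have
$$G_{ab}=\lambda^{(c(a)-c(b))^2/2}\sum_{j=1}^N\lambda^{2(\bar c-m_j)^2}Z_{aj}Z_{bj}.\tag{8}$$
The sum in (8) always converges as $\lambda\to0$. If $\bar c=m_i$, its limit is the single monomial $Z_{ai}Z_{bi}$.

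Let $\mathcal G$ be the linear space of polynomials in $Z$ that are limits, as $\lambda\to0$, of functions $\Psi_\lambda(X)$ with $\Psi_\lambda\in\mathcal F$. Define $\mathcal G^*$ from $\mathcal F^*$ in the same way. By Lemma 2.2, *the bounds of Lemma 7.1 hold for $\mathcal G$ and $\mathcal G^*$.*

For an integer $u\ge1$, the *block* $(i,u)$ consists of two groups of variables: the $Z_{ai}$ with $c(a)=m_i-u$, and the $Z_{a'i}$ with $c(a')=m_i+u$. Distinct blocks are disjoint. A polynomial in the variables of a block is *biaffine* if it has degree at most one in each group.

**Lemma 7.2:**

*(a) Both $\mathcal G$ and $\mathcal G^*$ contain all polynomials of degree at most two in $Z$.*

*(b) $\mathcal G$ contains the square of every biaffine polynomial on a block. It contains $(Z_{ai}^2-1)^2$ whenever $c(a)=m_i$.*

*(c) If $i\ne j$, then $\mathcal G^*$ contains the product of any biaffine polynomial on $(i,u)$ with any biaffine polynomial on $(j,u)$.*

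**Proof:** Part (a) is immediate. By (8), the polynomials being squared in (b) are limits of affine functions of $X$ and $G$. This proves (b).

For (c), in view of (a) we need only consider the cubic and quartic monomials of the product. Put $e:=m_j-m_i\ne0$. Let $a,a',b,b'$ have levels $m_i-u$, $m_i+u$, $m_j-u$, and $m_j+u$, respectively.

By (8), $\lambda^{-3u^2}G_{aa'}X_{bj}$ converges to $Z_{ai}Z_{a'i}Z_{bj}$. Every power of $\lambda$ in $X_{aj}G_{ba'}$ has exponent at least
$$(u+e)^2+\tfrac12(2u-e)^2=3u^2+\tfrac32e^2.$$
So the first function in (7), divided by $\lambda^{3u^2}$, converges to $Z_{ai}Z_{a'i}Z_{bj}$. The other cubic monomials are obtained by replacing $u$ with $-u$ in this calculation and by interchanging $i$ and $j$.

Similarly, $\lambda^{-4u^2}G_{aa'}G_{bb'}$ converges to $Z_{ai}Z_{a'i}Z_{bj}Z_{b'j}$. Every exponent in $G_{ab'}G_{ba'}$ is at least
$$\tfrac12(2u+e)^2+\tfrac12(2u-e)^2=4u^2+e^2.$$
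Thus the second function in (7) supplies the quartic monomials. ∎

## 8. A Biquadratic Polynomial with Many Critical Points

**Proposition 8.1:** *Let $r\ge1$, $0\le d\le r$, and $\ell:=2r-d$. There are biaffine polynomials $q_1,\dots,q_\ell$ and a linear function $\sigma$ on $\mathbb R^r\times\mathbb R^r$ such that*
$$\Phi:=q_1^2+\dots+q_\ell^2+\sigma$$
*has at least $3^d\mu(r,d)$ nondegenerate critical points, of which at least $\mu(r,d)$ are local minima.*

The factor $3$ comes from the following computation.

**Lemma 8.2:** *For $c\ge1$ the function $\psi(x,y)=c(xy-1)^2+\frac12(x+y)$ has three critical points. All are nondegenerate, and one is a local minimum.*

**Proof:** The critical equations are $2c(xy-1)y=2c(xy-1)x=-\frac12$. They are equivalent to
$$x=y,\qquad x^3-x+\frac1{4c}=0.$$
The cubic is positive at $-1$, $0$, and $1$. It is negative at $1/\sqrt3$, because $2/(3\sqrt3)>\frac14$. It therefore has one root in each of $(-\infty,-1)$, $(0,1/\sqrt3)$, and $(1/\sqrt3,1)$.

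At a point with $x=y$ the Hessian of $\psi$ has eigenvalues $2c(3x^2-1)$ and $2c(1-x^2)$. These are nonzero at each root, and both are positive at the last. ∎

**Proof of Proposition 8.1:** Identify $\mathbb R^r\times\mathbb R^r$ with the pairs $(f,g)$ of monic real polynomials of degree $r$ in one variable $t$, using the remaining coefficients as coordinates. For $\delta>0$ put
$$q_k:=f(k)g(k)-\delta^2f'(k)g'(k)\qquad(k=1,\dots,\ell).$$
These are biaffine. Let $\sigma$ be $\delta^3/2$ times the sum of all the roots of $f$ and of $g$. This is linear in the coefficients. We show that every sufficiently small $\delta$ works.

There are $\mu(r,d)$ ordered pairs $(A,B)$ of $r$-element sets with $A\cup B=\{1,\dots,\ell\}$, and each has $|A\cap B|=d$. Fix one, and let
$$f_A:=\prod_{k\in A}(t-k),\qquad g_B:=\prod_{k\in B}(t-k).$$
Both have simple roots. Hence the formulas
$$f=\prod_{k\in A}(t-k-\alpha_k),\qquad g=\prod_{k\in B}(t-k-\beta_k)$$
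define smooth local coordinates $(\alpha,\beta)$ near $(f_A,g_B)$. In these coordinates
$$q_k=\begin{cases}\alpha_k\beta_kU_k-\delta^2V_k,&k\in A\cap B,\\ \alpha_kU_k-\delta^2V_k,&k\in A\setminus B,\\ \beta_kU_k-\delta^2V_k,&k\in B\setminus A.\end{cases}$$
Here $U_k$ and $V_k=f'(k)g'(k)$ are polynomials in $(\alpha,\beta)$ that do not depend on $\delta$.

Let $u_k$ and $v_k$ be their values at the origin. In the three cases $u_k$ equals
$$f_A'(k)g_B'(k),\qquad -f_A'(k)g_B(k),\qquad -f_A(k)g_B'(k),$$
respectively, so it is always a nonzero integer. Moreover,
$$v_k=u_k\qquad(k\in A\cap B).\tag{9}$$
This identity is the reason for using $f'(k)g'(k)$ as the perturbation. The sign of $u_k$ depends on $(A,B)$, and the sign of the perturbation follows it.

For $k\in A\cap B$ substitute $\alpha_k=\delta x_k$ and $\beta_k=\delta y_k$. For every other $k$, substitute $\delta^2z_k$ for whichever of $\alpha_k$ and $\beta_k$ is present. Then $\delta^{-4}\big(\Phi-\sigma(f_A,g_B)\big)$ is a polynomial in $\delta$ and the new variables. By (9), its value at $\delta=0$ is
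$$\sum_{k\in A\cap B}\Big(u_k^2(x_ky_k-1)^2+\tfrac12(x_k+y_k)\Big)+\sum_{k\notin A\cap B}(u_kz_k-v_k)^2.$$
The summands involve disjoint variables. By Lemma 8.2 this function has $3^d$ nondegenerate critical points, one of which is a local minimum.

By Lemma 2.2, for small $\delta$ these give $3^d$ nondegenerate critical points of $\Phi$ with the same indices. They tend to $(f_A,g_B)$ as $\delta\to0$. There are finitely many pairs $(A,B)$, and their points $(f_A,g_B)$ are distinct. So one small $\delta$ serves for all pairs, and the critical points obtained are distinct. ∎

## 9. Assembling the Blocks

We now complete the proof of Theorem 1. For a sum of functions in disjoint sets of variables, the numbers of nondegenerate critical points multiply, and so do the numbers of nondegenerate local minima. In each construction in the variables $Z$ we add the squares of all variables that are not otherwise used. This is allowed by Lemma 7.2(a), and it does not affect the counts.

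**Part (b), closed shells.** Give $r$ rows to each of the levels $1,\dots,\lfloor K/r\rfloor$, and give level $0$ to any rows left over. Let $m_i:=J+i$. Since $2J+N\le\lfloor K/r\rfloor$, each of the $NJ$ blocks $(i,u)$ with $1\le i\le N$ and $1\le u\le J$ consists of two groups of $r$ variables.

Let $\Phi^{iu}=\sum_k(q_k^{iu})^2+\sigma^{iu}$ be the polynomial of Proposition 8.1 on the block $(i,u)$. By Lemma 7.2, $\sum_{i,u}\Phi^{iu}$ belongs to $\mathcal G$. It follows that $L(N,K)\ge\mu^{NJ}$ and $S(N,K)\ge(3^d\mu)^{NJ}$.

**Part (b), spin orbitals.** Keep the same blocks. For each $u$ let $w_1^u,\dots,w_{2r}^u$ be the variables of the block $(N,u)$, and put
$$\Theta_u:=\sum_{k\le\ell}\Big(w_k^u-\sum_{i<N}q_k^{iu}\Big)^2+\sum_{\ell<k\le 2r}(w_k^u)^2-\sum_{i<N}\Phi^{iu}.$$
On expanding, the terms $(q_k^{iu})^2$ cancel. Each remaining term either has degree at most two or is a product of biaffine polynomials on blocks $(i,u)$ and $(j,u)$ with $i\ne j$. Thus $\Theta_u\in\mathcal G^*$, by Lemma 7.2.

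Replacing $w_k^u$ by $w_k^u-\sum_{i<N}q_k^{iu}$ for $k\le\ell$ is a global change of coordinates. In the new coordinates $\Theta_u$ is a sum of functions in disjoint variables, so it has at least $(3^d\mu)^{N-1}$ nondegenerate critical points. Summing over $u$ gives $S^*(N,K)\ge(3^d\mu)^{(N-1)J}$.

**Part (a), closed shells.** Give the $K$ rows the levels $1,\dots,K$. Let $\nu(m):=\min(m,K+1-m)$. Then
$$\sum_{m=1}^K\nu(m)=\Big\lfloor\frac{(K+1)^2}4\Big\rfloor\ge\frac{K^2}4.$$
Since $N\le K$, we can choose distinct centers in $\{1,\dots,K\}$ with $\sum_i\nu(m_i)\ge NK/4$.

Column $i$ contains $\nu(m_i)-1$ blocks with one variable in each group. On each of them place the polynomial of Proposition 8.1 for $(r,d)=(1,0)$, which has at least two nondegenerate local minima. On the variable $Z_{ai}$ with $c(a)=m_i$ place $(Z_{ai}^2-1)^2$, which has two. The sum belongs to $\mathcal G$ and has at least $2^{D/4}$ nondegenerate local minima. Hence so does some member of $\mathcal F$, and $L(N,K)\ge2^{D/4}$.

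**Part (a), spin orbitals.** Suppose that $N\ge2$, and let $N':=\lfloor N/2\rfloor\ge N/3$ and $K':=\lfloor K/2\rfloor\ge K/3$. For a $K'\times N'$ matrix $Y$ write $H:=YY^T$. By the preceding step there is a function $\Psi_0(Y)$, of degree at most two in the entries of $Y$ and $H$, with at least $2^{N'K'/4}\ge2^{D/36}$ nondegenerate local minima.

Let $W$ be the linear space of $K\times N$ matrices $X=\operatorname{diag}(Y,Y)$, padded with a zero row if $K$ is odd and a zero column if $N$ is odd. In (7), take $a,a'$ in the first copy and $b,b',j$ in the second. On $W$ the subtracted terms then vanish, and the two functions become $H_{aa'}Y_{bj}$ and $H_{aa'}H_{bb'}$. Consequently $\Psi_0$ is the restriction to $W$ of some $\Psi\in\mathcal F^*$.

Write $X=(Y,\xi)$, with $\xi$ in the orthogonal complement of $W$. For $\eta>0$ the function $\Psi+\eta^{-2}\|\xi\|^2$ belongs to $\mathcal F^*$. After the substitution $\xi=\eta\xi'$ it converges, as $\eta\to0$, to $\Psi_0(Y)+\|\xi'\|^2$. Lemmas 2.2 and 7.1 now give $L^*(N,K)\ge2^{D/36}$, and Theorem 1 is proved. ∎

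## References

[BGT18] H. G. A. Burton, M. Gross, and A. J. W. Thom, Holomorphic Hartree–Fock theory: the nature of two-electron problems, *Journal of Chemical Theory and Computation* **14** (2018), 607–618.

[BW21] H. G. A. Burton and D. J. Wales, Energy landscapes for electronic structure, *Journal of Chemical Theory and Computation* **17** (2021), 151–169.

[CS13] D. Cartwright and B. Sturmfels, The number of eigenvalues of a tensor, *Linear Algebra and its Applications* **438** (2013), 942–952.

[Dra08] J. Draisma, A tropical approach to secant dimensions, *Journal of Pure and Applied Algebra* **212** (2008), 349–363.

[Fuk71] H. Fukutome, Theory of the unrestricted Hartree–Fock equation and its solutions. I, *Progress of Theoretical Physics* **45** (1971), 1382–1406.

[KJ98] K. Kowalski and K. Jankowski, Towards complete solutions to systems of nonlinear equations of many-electron theories, *Physical Review Letters* **81** (1998), 1195–1198.

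[MM97] R. D. McKelvey and A. McLennan, The maximal number of regular totally mixed Nash equilibria, *Journal of Economic Theory* **72** (1997), 411–425.

[McL99] A. McLennan, The maximum number of real roots of a multihomogeneous system of polynomial equations, *Beiträge zur Algebra und Geometrie* **40** (1999), 343–350.

[Roo51] C. C. J. Roothaan, New developments in molecular orbital theory, *Reviews of Modern Physics* **23** (1951), 69–89.

[Sta68] R. E. Stanton, Multiple solutions to the Hartree–Fock problem. I. General treatment of two-electron closed-shell systems, *Journal of Chemical Physics* **48** (1968), 257–262.
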